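\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Herm}{\mathcal{H}(N)}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Tri}{\C\langle\!\langle s_*,\del/\del s_*\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
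\DeclareMathOperator{\diag}{diag}

\title{Matrix Integrals and Vertex Operators\\ in the Kontsevich Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza and Murri proved that differentiating the partition function
$Z(s_*;t_*)$ of combinatorial intersection numbers in the variables $t_*$
amounts to applying a triangular differential operator in the variables
$s_*$. We give a short proof of their theorem. The diagrammatic calculus is
replaced by one observation: the Gaussian average intertwines the $2a$-th
mode of a vertex operator with the $a$-th. The proof gives the differential
operators in closed form, and also shows that they commute.
\end{abstract}

\section{Introduction}

This paper gives a short proof of a theorem of Fiorenza and Murri \cite{FM}
on the matrix integral
\begin{equation}\label{eq:integral}
  \int_{\Herm}\exp\Biggl\{-\I\sum_{j\ge0}(-1/2)^js_j
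  \frac{\tr X^{2j+1}}{2j+1}\Biggr\}\ud\mu_\Lambda(X).
\end{equation}
Here $X$ runs over the Hermitian matrices of size $N$, the matrix $\Lambda$
is diagonal with positive entries, and $\mu_\Lambda$ is the probability
measure proportional to $\exp(-\frac12\tr\Lambda X^2)\ud X$.

Kontsevich \cite{K} identified the expansion of \eqref{eq:integral} with the
partition function $Z(s_*;t_*)$ of intersection numbers on the combinatorial
moduli spaces of curves, evaluated at
\begin{equation}\label{eq:miwa}
  t_k(\Lambda)=-(2k-1)!!\,\tr\Lambda^{-2k-1}.
\end{equation}
For the cubic potential $s_*=(0,1,0,\dots)$, Witten \cite{W} conjectured
that the derivatives of $Z$ in the $t_*$ and those in the $s_*$ are linear
combinations of one another. Di~Francesco, Itzykson and Zuber \cite{DFIZ}
proved this, and we refer to it as the DFIZ theorem. Its geometric meaning
was explained by Arbarello and Cornalba \cite{AC}; see also
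\cite{Bini,Igusa,Mondello}. Fiorenza and Murri then found the following
statement, in which all the $s_*$ remain free. We write
$\C\langle\del/\del t_*\rangle$ for the free associative algebra on the
symbols $\del/\del t_k$, and $\Tri$ for their algebra of formal triangular
differential operators (Definition~\ref{dfn:triangular}).

\begin{mainthm}
There is a homomorphism of algebras
\[
  D\colon\C\langle\del/\del t_*\rangle\to\Tri,\qquad P\mapsto D_P,
\]
which satisfies
\begin{equation}\label{eq:main}
  P(\del/\del t_*)\,Z(s_*;t_*)=D_P(s_*;\del/\del s_*)\,Z(s_*;t_*)
\end{equation}
for every $P$, and whose values on the generators have the form
\begin{equation}\label{eq:leading}
  D_{\del/\del t_k}=c_k\,s_1^{2k+1}\frac{\del}{\del s_k}
  +\text{terms of lower degree in }s_1,
  \qquad c_k=\frac1{2^k(2k-1)!!}.
\end{equation}
\end{mainthm}

This is the Main Theorem of \cite{FM}, in the precise form of Theorems~1
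and~2 of that paper, with the value of $c_k$ added. The only earlier proof
known to us is the original one. It expands the integral in ribbon graphs
with a distinguished hole, replaces the hole by vertices decorated with
polynomials, and lowers their degrees by recursive contraction of edges. A
further argument, involving analytic continuation in $\Lambda$, is needed to
remove the terms that are not derivatives of $Z$.

Our proof uses no graphs and no recursion. Let $K$ be the linear map that
sends a polynomial in the odd traces of $X$ to its Gaussian average, a
polynomial in the odd traces of $\Lambda^{-1}$. Adding one large eigenvalue
to either matrix is described by the same vertex operator $\sum_aB_az^a$. It
follows that $KB_{2a}$ is a multiple of $B_aK$, and that $KB_a=0$ for odd
$a<0$. Now $\del/\del t_k$ is a quadratic expression in the $B_a$, so it can
be moved through $K$ by doubling the indices. The result is the closed
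formula \eqref{eq:Dk} for $D_{\del/\del t_k}$. We quote three results:
Kontsevich's representation of $Z$, from which \cite{FM} also starts, Weyl's
integration formula, and the Harish-Chandra--Itzykson--Zuber formula.
Everything else is proved here.

Several ingredients have a history. Comparing matrices of sizes $N$ and
$N+1$ is an idea of \cite{W,DFIZ}, also used in \cite{FM}. The map $K$ and
its reduction to eigenvalues are in \cite[\S2]{DFIZ}, which is the work
closest to ours in method. Its authors note that a direct comparison is
analytically difficult, and instead compute $K$ on a special basis
\cite[Proposition~(K$'$)]{DFIZ}. J\'ozefiak \cite{Joz} recognized that basis
as the Schur $Q$-functions; see also \cite{MM}. Our
Proposition~\ref{prop:modes} is an operator form of their result, and a
shift of contours lets us prove it by the direct comparison. The vertex
operator and its product formula are standard in the theory of the BKP
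hierarchy \cite{DJKM,Jing,vdL}, and Borot and Wulkenhaar \cite{BW} have
shown that \eqref{eq:integral} is a BKP tau-function of the coefficients of
the potential. What we have not found in the literature is
Proposition~\ref{prop:W}, with the formula for $D$ and the proof of the Main
Theorem that follow from it.

\subsection*{Plan of the paper}
Section~\ref{sec:model} fixes the notation. In Section~\ref{sec:eigen} we
add an eigenvalue to the model and obtain the relations between $K$ and the
$B_a$. Section~\ref{sec:products} computes the product of two vertex
operators, and Section~\ref{sec:proof} deduces the Main Theorem.
Section~\ref{sec:final}, which the proof does not need, contains the DFIZ
theorem, the commutativity of the operators, and two examples.

\section{Intersection numbers and Gaussian averages}\label{sec:model}

A \emph{polyindex} $m_*=(m_0,m_1,\dots)$ is a finitely supported sequence of
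non-negative integers. We put
\[
  |m_*|=\sum_{j\ge0}m_j,\qquad
  \norm{m_*}_+=\sum_{j\ge0}(2j+1)m_j,\qquad
  \norm{m_*}_-=\sum_{j\ge1}(2j-1)m_j,
\]
and write $s_*^{m_*}=\prod_js_j^{m_j}$ and
$\del_s^{m_*}=\prod_j(\del/\del s_j)^{m_j}$. As usual, $(-1)!!=1$.

\subsection{The partition function}
Let $\langle\tau_{\nu_1}\cdots\tau_{\nu_n}\rangle_{m_*,n}$ be Kontsevich's
intersection numbers on the space of connected metric ribbon graphs with $n$
numbered holes, $m_j$ vertices of valence $2j+1$ for each $j$, and no other
vertices. Their partition function is
\[
  Z(s_*;t_*)=\exp\sum_{m_*,\,n\ge1}\frac{s_*^{m_*}}{n!}
  \sum_{\nu_1,\dots,\nu_n}
  \langle\tau_{\nu_1}\cdots\tau_{\nu_n}\rangle_{m_*,n}\,
  t_{\nu_1}\cdots t_{\nu_n}.
\]
For dimensional reasons it lies in $\C[t_*][[s_*]]$. All we need to know
about it is the following.

\begin{proposition}[Kontsevich {\cite[\S3]{K}}; see also {\cite[\S3]{AC}}]
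\label{prop:kontsevich}
For every $N$ and $\Lambda$, the series $Z(s_*;t_*(\Lambda))$ is obtained by
expanding the exponential in \eqref{eq:integral} in powers of the $s_*$ and
integrating term by term.
\end{proposition}

Let $R=\C[p_1,p_3,p_5,\dots]$, graded by $\deg p_r=r$. For $f\in R$ and a
matrix $X$, let $f(X)$ be the value of $f$ at $p_r=\tr X^r$. For a vector
$x$, put $f(x)=f(\diag x)$. Since the power sums are algebraically
independent, $f$ is determined by its values on vectors, of all lengths,
with distinct positive entries. In accordance with \eqref{eq:miwa}, we
identify $\C[t_*]$ with $R$ by
\begin{equation}\label{eq:tp}
  t_k=-(2k-1)!!\,p_{2k+1}.
\end{equation}
Put $\rho=-\I/\sqrt2$, so that $\rho^2=-1/2$. The exponent in
\eqref{eq:integral} is then $S(X)$, where
\begin{equation}\label{eq:S}
  S=\sqrt2\,\sum_{j\ge0}\rho^{2j+1}s_j\,\frac{p_{2j+1}}{2j+1}.
\end{equation}
The coefficients of $e^S\in R[[s_*]]$ are non-zero multiples of the
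monomials of $R$. So Proposition~\ref{prop:kontsevich} says that there is a
linear map $K\colon R\to R$, independent of $N$, such that
\begin{equation}\label{eq:K}
  \int_{\Herm}f(X)\ud\mu_\Lambda(X)=(Kf)(\Lambda^{-1}),
  \qquad\text{and}\qquad Z=Ke^S.
\end{equation}
Here and below, operators on $R$ act on $R[[s_*]]$ coefficientwise.

\subsection{Triangular operators}

\begin{definition}[\cite{FM}]\label{dfn:triangular}
A series $\sum a_{m_*,n_*}s_*^{m_*}\del_s^{n_*}$ with complex coefficients
is a \emph{formal triangular differential operator} if its non-zero terms
satisfy $\norm{n_*}_+\le\norm{m_*}_-$ and have bounded $|m_*|$. The space of
such series is denoted by $\Tri$.
\end{definition}

Each $m_*$ allows only finitely many $n_*$, so these series act on
$R[[s_*]]$, where they commute with all linear operators on $R$. By the
Leibniz rule,
\begin{equation}\label{eq:leibniz}
  s_*^{m_*}\del_s^{n_*}\circ s_*^{m'_*}\del_s^{n'_*}\in
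  \operatorname{span}\bigl\{s_*^{m_*+m'_*-i_*}\del_s^{n_*+n'_*-i_*}
  \;:\;0\le i_*\le n_*,\ i_*\le m'_*\bigr\}.
\end{equation}
As $\norm{i_*}_-\le\norm{i_*}_+$, it follows that $\Tri$ is an algebra.

\section{The model with one more eigenvalue}\label{sec:eigen}

\subsection{The eigenvalue integral}
For a vector $x$ of any length, put
\[
  \Delta(x)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.
\]
This function is antisymmetric, and has no poles when all the $x_i$ lie in
the upper half-plane. We therefore integrate along the line $L=\R+\I$,
oriented from left to right, against
$\mathrm{d}\gamma(y)=(2\pi)^{-1/2}e^{-y^2/2}\ud y$.

\begin{lemma}\label{lem:eigen}
For $f\in R$ and distinct positive numbers $u_1,\dots,u_N$,
\begin{equation}\label{eq:eigen}
  (\Delta\cdot Kf)(u)=\int_{L^N}
  (\Delta\cdot f)(\sqrt{u_1}\,y_1,\dots,\sqrt{u_N}\,y_N)
  \ud\gamma(y_1)\cdots\mathrm{d}\gamma(y_N).
\end{equation}
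\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a non-zero factor depending only on $N$.
Weyl's integration formula and the Harish-Chandra--Itzykson--Zuber formula
\cite{HC,IZ} state that
\begin{gather}
  \int_{\Herm}\phi(X)\ud X\doteq\int_{\R^N}\prod_{i<j}(x_i-x_j)^2
  \int_{U(N)}\phi\bigl(U\diag(x)\,U^*\bigr)\ud U\ud x,\label{eq:weyl}\\
  \prod_{i<j}(a_i-a_j)(b_i-b_j)
  \int_{U(N)}e^{\tr(\diag(a)\,U\diag(b)\,U^*)}\ud U
  \doteq\det\bigl(e^{a_ib_j}\bigr),\label{eq:hciz}
\end{gather}
for integrable $\phi$ and for all $a,b\in\C^N$.

Let $\lambda_i=1/u_i$ and $\Lambda=\diag\lambda$. Since
$\tr\Lambda X^2=\sum_i\lambda_iX_{ii}^2
+\sum_{i<j}(\lambda_i+\lambda_j)|X_{ij}|^2$, the normalizing factor of
$\mu_\Lambda$ is
$\doteq\prod_i\sqrt{\lambda_i}\prod_{i<j}(\lambda_i+\lambda_j)$. Hence, by
\eqref{eq:weyl},
\[
  (Kf)(u)\doteq\prod_i\sqrt{\lambda_i}\,\prod_{i<j}(\lambda_i+\lambda_j)
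  \int_{\R^N}f(x)\prod_{i<j}(x_i-x_j)^2
  \int_{U(N)}e^{-\frac12\sum_j(U^*\Lambda U)_{jj}x_j^2}\ud U\ud x.
\]
The numbers $(U^*\Lambda U)_{jj}$ lie between $\min\lambda_i$ and
$\max\lambda_i$. So the integrand, which is entire in $x$, has Gaussian
decay as long as $\operatorname{Im}x$ is bounded, and we may replace $\R^N$
by $L^N$. Now \eqref{eq:hciz}, with $a_i=-\lambda_i/2$ and $b_j=x_j^2$, and
the identity
$\Delta(u)=\prod_{i<j}(\lambda_j-\lambda_i)/(\lambda_j+\lambda_i)$ give
\[
  (\Delta\cdot Kf)(u)\doteq\prod_i\sqrt{\lambda_i}
  \int_{L^N}(\Delta\cdot f)(x)\,
  \det\bigl(e^{-\lambda_ix_j^2/2}\bigr)\ud x.
\]
On $L^N$ we have $|x_i+x_j|\ge2$, so the $N!$ terms of the determinant can
be integrated separately. By antisymmetry, each contributes as much as the
diagonal term. In that term, move the contour of $x_i$ within the upper
half-plane to $\sqrt{u_i}\,L$, and put $x_i=\sqrt{u_i}\,y_i$. This proves
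\eqref{eq:eigen} with $\doteq$ in place of $=$.

To find the factor, take $f=1$ and $u_i=\eps^{2i}$, and let $\eps\to0^+$.
The left side tends to $1$. So does the right side, by dominated
convergence, since each factor $(y_i-\eps^{j-i}y_j)/(y_i+\eps^{j-i}y_j)$
tends to $1$ and has modulus at most $|y_i|+|y_j|$.
\end{proof}

We shall need the moments $g_a=\int_Ly^a\ud\gamma(y)$ for all $a\in\Z$. We
have $g_0=1$, and integration by parts gives
\begin{equation}\label{eq:moments}
  g_a=(a-1)\,g_{a-2},\qquad\text{hence}\qquad g_{2a}\,g_{-2a}=(-1)^a.
\end{equation}
The substitution $y\mapsto-y$ shows that
$\int_{\R-\I}y^{-1}\ud\gamma=-g_{-1}$, so $g_{-1}=-\I\sqrt{\pi/2}$ by the
residue theorem. Thus $g_a\ne0$ for every odd $a<0$.

\subsection{The vertex operator}

\begin{definition}
The linear operators $B_a\colon R\to R$, for $a\in\Z$, are defined by the
following identity in $R((z^{-1}))$:
\[
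  B(z)f=\sum_{a\in\Z}z^aB_af
  =\exp\Bigl(-2\sum_{r=1,3,\dots}\frac{p_r}{r}z^{-r}\Bigr)\,
  f(p_1+z,\;p_3+z^3,\;\dots).
\]
\end{definition}

Evaluated at $x=(x_1,\dots,x_N)$, the exponential is
$\prod_j(z-x_j)/(z+x_j)$. Therefore, for $|z|>\max_j|x_j|$,
\begin{equation}\label{eq:add}
  (\Delta\cdot f)(z,x_1,\dots,x_N)
  =\sum_az^a\,(\Delta\cdot B_af)(x_1,\dots,x_N).
\end{equation}

\begin{proposition}\label{prop:modes}
If $a$ is even, then $g_aKB_a=B_{a/2}K$. If $a$ is odd and negative, then
$KB_a=0$.
\end{proposition}

\begin{proof}
Fix $f$ and $u$ as in Lemma~\ref{lem:eigen}. Apply that lemma to the $N+1$
numbers $\eps^{-2},u_1,\dots,u_N$, and expand both sides as $\eps\to0^+$. By
\eqref{eq:add}, the left side is
\begin{equation}\label{eq:left}
  \sum_b\eps^{-2b}\,(\Delta\cdot B_bKf)(u).
\end{equation}
With $x_j=\sqrt{u_j}\,y_j$, the integrand on the right side is
\[
  (\Delta\cdot f)(y_0/\eps,x)=\Delta(x)\,f(y_0/\eps,x)
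  \prod_{j=1}^N\frac{y_0-\eps x_j}{y_0+\eps x_j}.
\]
Here $\operatorname{Im}(y_0+\eps x_j)\ge1$ for $\eps\ge0$. So, after
multiplication by $\eps^{\deg f}$, the integrand is smooth in
$\eps\in[0,1]$, and each of its $\eps$-derivatives is bounded, uniformly in
$\eps$, by a polynomial in $|y_0|,\dots,|y_N|$. By Taylor's formula, its
expansion \eqref{eq:add} may be integrated term by term to give an
asymptotic expansion of the integral. By Lemma~\ref{lem:eigen} again, that
expansion is
\begin{equation}\label{eq:right}
  \sum_a\eps^{-a}g_a\,(\Delta\cdot KB_af)(u).
\end{equation}
The coefficients of \eqref{eq:left} and \eqref{eq:right} must agree. Since
$N$ and $u$ are arbitrary, $g_aKB_af$ equals $B_{a/2}Kf$ for even $a$ and
vanishes for odd $a$. Finally, $g_a\ne0$ for odd $a<0$.
\end{proof}

\section{The product of two vertex operators}\label{sec:products}

For odd $r>0$, define operators on $R$ by
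\[
  J_r=r\,\frac{\del}{\del p_r},\qquad J_{-r}=2p_r.
\]
Colons around a product mean that its derivatives are placed to the right of
its multiplications. The letter $\rr=(r_1,\dots,r_q)$ always denotes an
ordered tuple of odd integers of either sign, with $q\ge1$. We write
$\rr\models d$ if $r_1+\dots+r_q=d$, and put
$J_\rr=\no{J_{r_1}\cdots J_{r_q}}$. We also need the Laurent polynomial
\begin{equation}\label{eq:phi}
  \varphi_\rr(z)=\frac{z+1}{z-1}\prod_{i=1}^q\frac{z^{r_i}-1}{r_i}
  =2(z-1)^{q-1}+O\bigl((z-1)^q\bigr).
\end{equation}

\begin{lemma}\label{lem:product}
Let $d\ne0$. Then $B_aB_b=-B_bB_a$ whenever $a+b=d$, and
\begin{equation}\label{eq:product}
  \sum_{a+b=d}(-1)^bz^aB_bB_a
  =\sum_{\rr\models d}\frac{\varphi_\rr(z)}{q!}\,J_\rr.
\end{equation}
Applied to any $f\in R$, both sums have finitely many non-zero terms.
\end{lemma}

\begin{proof}
The shift $p_r\mapsto p_r+w^r$ multiplies the exponential in $B(z)$ by
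$(z-w)/(z+w)$, expanded in powers of $w/z$. Hence
\begin{equation}\label{eq:BB}
  B(w)B(z)f=\frac{z-w}{z+w}\,V(z,w)f,\qquad
  V(z,w)=\no{\exp\Bigl(\sum_{r\in2\Z+1}\frac{z^r+w^r}{r}J_r\Bigr)}.
\end{equation}
The part of $V(z,w)f$ of total degree $d$ in $z,w$ is
\[
  V_d(z,w)f=\sum_{\rr\models d}\frac1{q!}
  \prod_{i=1}^q\frac{z^{r_i}+w^{r_i}}{r_i}\;J_\rr f.
\]
This sum is finite, because $J_\rr f=0$ when the positive entries of $\rr$
add up to more than $\deg f$. It is a symmetric Laurent polynomial in $z,w$,
and is divisible by $z+w$ because the $r_i$ are odd. So
$\sum_{a+b=d}z^aw^bB_bB_af$ is the antisymmetric Laurent polynomial
$\frac{z-w}{z+w}V_d(z,w)f$. Antisymmetry gives the first assertion, and
$w=-1$ gives \eqref{eq:product}.
\end{proof}

At $z=1$ only the term with $q=1$ survives on the right of
\eqref{eq:product}. Thus
\begin{equation}\label{eq:current}
  \sum_{a+b=d}(-1)^bB_bB_a=2J_d\qquad\text{for odd }d.
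\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

For $k\ge0$, put
\[
  h_k(a)=(a-1)(a-3)\cdots(a-4k-1),\qquad
  W_k=\sum_{a+b=4k+2}(-1)^b\,h_k(a)\,B_bB_a.
\]

\begin{proposition}\label{prop:W}
$KW_k=2J_{2k+1}K$.
\end{proposition}

\begin{proof}
Let $a+b=4k+2$, and suppose first that $a$ and $b$ are odd. If both are
positive, then $h_k(a)=0$. If one is negative, then $KB_bB_a=-KB_aB_b$
vanishes by Proposition~\ref{prop:modes}. So these terms contribute nothing
to $KW_k$.

Now let $a=2\alpha$ and $b=2\beta$. By \eqref{eq:moments} we have
$g_a=h_k(a)\,g_{-b}$, that is, $h_k(a)=(-1)^\beta g_ag_b$. Applying
Proposition~\ref{prop:modes} twice, and then \eqref{eq:current}, we get
\[
  KW_k=\sum_{\alpha+\beta=2k+1}(-1)^\beta g_{2\alpha}g_{2\beta}\,
  KB_{2\beta}B_{2\alpha}
  =\sum_{\alpha+\beta=2k+1}(-1)^\beta B_\beta B_\alpha K
  =2J_{2k+1}K.\qedhere
\]
\end{proof}

The terms with odd $a$ are included in $W_k$ so that its coefficients are
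given by a single polynomial $h_k$. This lets us obtain $W_k$ by applying
$h_k(z\,\mathrm d/\mathrm dz)$ to \eqref{eq:product} at $z=1$:
\begin{equation}\label{eq:W}
  W_k=\sum_{\rr\models4k+2}\frac{\omega_k(\rr)}{q!}\,J_\rr,\qquad
  \omega_k(\rr)=h_k\Bigl(z\frac{\mathrm d}{\mathrm dz}\Bigr)
  \varphi_\rr(z)\Big|_{z=1}.
\end{equation}
As $h_k$ is monic of degree $2k+1$, formula \eqref{eq:phi} shows that
\begin{equation}\label{eq:omega}
  \omega_k(\rr)=0\ \text{ if }q>2k+2,\qquad
  \omega_k(\rr)=2\,(2k+1)!\ \text{ if }q=2k+2.
\end{equation}

It remains to pass to the variables $s_*$. For $j\ge0$, put
\[
  A_{2j+1}=s_j,\qquad A_{-2j-1}=(2j+1)\frac{\del}{\del s_j},
  \qquad\text{and}\qquad A_\rr=\no{A_{r_1}\cdots A_{r_q}}.
\]

\begin{theorem}\label{thm:Dk}
For every $k\ge0$, the series
\begin{equation}\label{eq:Dk}
  D_k=\frac1{4^{k+1}(2k+1)!!}
  \sum_{\substack{\rr\models4k+2\\ q\le2k+2}}
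  \frac{2^{q/2}\,\omega_k(\rr)}{q!}\,A_\rr
\end{equation}
is a formal triangular differential operator of the form \eqref{eq:leading},
and $\del Z/\del t_k=D_kZ$.
\end{theorem}

\begin{proof}
Every monomial $s_*^{m_*}\del_s^{n_*}$ in \eqref{eq:Dk} satisfies
\begin{equation}\label{eq:weights}
  \norm{m_*}_+-\norm{n_*}_+=4k+2,\qquad |m_*|+|n_*|\le2k+2.
\end{equation}

\emph{Triangularity.} The degree $|m_*|$ is bounded, and the inequality
$\norm{n_*}_+\le\norm{m_*}_-$ is trivial if $n_*=0$. Otherwise
$|m_*|\le2k+1$, so $\norm{n_*}_+\le\norm{m_*}_+-2|m_*|\le\norm{m_*}_-$.

\emph{The leading term.} Suppose $m_1\ge2k+1$. Then $\norm{m_*}_+\ge6k+3$,
so $n_*\ne0$. By \eqref{eq:weights} this forces $|m_*|=m_1=2k+1$, $|n_*|=1$
and $\norm{n_*}_+=2k+1$. The monomial is therefore
$s_1^{2k+1}\del/\del s_k$. It comes from the $2k+2$ orderings of
$(3,\dots,3,-2k-1)$, so by \eqref{eq:omega} its coefficient is
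\[
  \frac{2k+2}{4^{k+1}(2k+1)!!}\cdot
  \frac{2^{k+1}\cdot2\,(2k+1)!}{(2k+2)!}\cdot(2k+1)
  =\frac1{2^k(2k-1)!!}.
\]

\emph{The differential equation.} By \eqref{eq:S},
$J_re^S=\sqrt2\,\rho^rA_re^S$ for every odd $r$ of either sign. Since $S$ is
bilinear in the $s_j$ and the $p_r$, a product $J_\rr$ or $A_\rr$ multiplies
$e^S$ by the product of the multipliers of its factors. For
$\rr\models4k+2$ we thus have
\[
  J_\rr\,e^S=2^{q/2}\rho^{4k+2}A_\rr\,e^S=-2^{-2k-1}\,2^{q/2}A_\rr\,e^S,
\]
and \eqref{eq:W} and \eqref{eq:omega} give
\begin{equation}\label{eq:WD}
  W_k\,e^S=-2\,(2k+1)!!\;D_k\,e^S.
\end{equation}
By \eqref{eq:tp}, $J_{2k+1}=-(2k+1)!!\,\del/\del t_k$. Hence, by
\eqref{eq:K} and Proposition~\ref{prop:W},
\[
  \frac{\del Z}{\del t_k}=-\frac{J_{2k+1}Ke^S}{(2k+1)!!}
  =-\frac{KW_k\,e^S}{2\,(2k+1)!!}=KD_k\,e^S=D_kZ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\C\langle\del/\del t_*\rangle$ is free, $\del/\del t_k\mapsto D_k$
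extends to an algebra homomorphism $D$, and \eqref{eq:leading} holds by
Theorem~\ref{thm:Dk}. Equation \eqref{eq:main} is trivial for $P=1$. If it
holds for $P$, then it holds for $(\del/\del t_k)P$, because the action of
$P$ commutes with both $\del/\del t_k$ and $D_k$:
\[
  \frac{\del}{\del t_k}PZ=P\frac{\del Z}{\del t_k}=PD_kZ=D_kPZ=D_kD_PZ.
\]
So it holds for all monomials, and by linearity for all $P$.
\end{proof}

\section{Examples and Applications}\label{sec:final}

Rescaling $X$ in \eqref{eq:K} shows that $K$ halves degrees. Thus
$s_*^{m_*}t_*^{n_*}$ occurs in $Z$ only if $\norm{m_*}_+=2\norm{n_*}_+$. In
particular $Z(s_*;0)=1$, and the $s_*$ may be given numerical values in $Z$
and its derivatives.

\begin{corollary}\label{cor:dfiz}
For each finitely supported sequence $s_*^\circ$ of complex numbers there is
a linear map $Q\colon\C[\del/\del t_*]\to\C[\del/\del s_*]$ such that $PZ$
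and $Q_PZ$ agree at $s_*=s_*^\circ$. For $s_*^\circ=(0,1,0,\dots)$ the map
is an isomorphism \textup{(}the DFIZ theorem\textup{)}.
\end{corollary}

\begin{proof}
For a monomial $P=\prod_k(\del/\del t_k)^{l_k}$, with factors in order of
increasing $k$, let $Q_P$ be $D_P$ with its coefficients evaluated at
$s_*^\circ$. This is a finite sum by Definition~\ref{dfn:triangular}, and
the first assertion follows from \eqref{eq:main}.

Let $\ell=\norm{l_*}_+$. By \eqref{eq:leibniz} and \eqref{eq:weights}, the
monomials $s_*^{m_*}\del_s^{n_*}$ of $D_P$ satisfy
$\norm{m_*}_+-\norm{n_*}_+=2\ell$. By \eqref{eq:leibniz} and
\eqref{eq:leading}, the only term with $m_1\ge\ell$ is
$\bigl(\prod_kc_k^{l_k}\bigr)s_1^\ell\,\del_s^{l_*}$. Any other term that
survives at $(0,1,0,\dots)$ has $\norm{n_*}_+=3m_1-2\ell<\ell$. So $Q$ is
triangular in the monomial bases ordered by $\norm{\cdot}_+$, with non-zero
diagonal entries.
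\end{proof}

To read the corollary as an identity between matrix integrals, replace each
$\del/\del s_j$ in $Q_P$ by $-\I\,(-1/2)^j\tr X^{2j+1}/(2j+1)$ and insert
the resulting polynomial in \eqref{eq:integral}.

\subsection{Commutativity}
With our choice of the $D_k$, the free algebra in the Main Theorem can be
replaced by the polynomial ring.

\begin{corollary}
The operators $D_k$ commute. Hence $D$ factors through $\C[\del/\del t_*]$,
and
\[
  Z(s_*;t_*)=\exp\Bigl(\sum_{k\ge0}t_kD_k\Bigr)\cdot1.
\]
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:product} applies in degree $d=0$ to $V(z,w)-1$.
The remaining term of \eqref{eq:BB} is $1+2\sum_{j\ge1}(-w/z)^j$, so
$B_aB_b+B_bB_a=2(-1)^a\delta_{a+b,0}$ for all $a,b$. It follows that
\begin{align*}
  [W_k,B_a]&=2\bigl(h_k(-a)-h_k(a+4k+2)\bigr)B_{a+4k+2}\\
  &=-4\,(a+1)(a+3)\cdots(a+4k+1)\,B_{a+4k+2}.
\end{align*}
Therefore
$[W_l,[W_k,B_a]]=16\,(a+1)(a+3)\cdots(a+4k+4l+3)\,B_{a+4k+4l+4}$ is
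symmetric in $k$ and $l$. By the Jacobi identity, $[W_k,W_l]$ commutes with
every $B_a$, and so, by \eqref{eq:current}, with every $J_{-r}=2p_r$. It
lowers degrees, so it kills $1$, and hence it is zero. By \eqref{eq:WD},
$[D_k,D_l]\,e^S=0$. Since the $e^{-S}\del_s^{n_*}e^S$ are linearly
independent elements of $R$, we get $[D_k,D_l]=0$. The formula for $Z$ is
its Taylor expansion at $t_*=0$.
\end{proof}

\subsection{Example computation: $\del Z/\del t_0$}
For $k=0$ only pairs occur in \eqref{eq:Dk}, and $\omega_0(r_1,r_2)=2$. So
\[
  D_0=\frac12\sum_{r_1+r_2=2}\no{A_{r_1}A_{r_2}}
  =\frac{s_0^2}2+\sum_{j\ge0}(2j+1)\,s_{j+1}\frac{\del}{\del s_j},
\]
which is the operator found in \cite[\S7.3]{FM}.

\subsection{Example computation: $\del Z/\del t_1$}
For $k=1$ we have $\omega_1(r_1,r_2)=11-r_1r_2$ and
$\omega_1(r_1,\dots,r_4)=12$. So, for arbitrary $s_*$,
\[
  D_1=\frac1{24}\sum_{r_1+\dots+r_4=6}\no{A_{r_1}A_{r_2}A_{r_3}A_{r_4}}
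  +\frac1{48}\sum_{r_1+r_2=6}(11-r_1r_2)\,\no{A_{r_1}A_{r_2}}.
\]
At $s_*=(0,1,0,\dots)$ this reduces to $\frac12\,\del/\del s_1+\frac1{24}$,
which by the homogeneity of $Z$ is the dilaton equation. At
$s_*=(0,0,s_2,0,\dots)$ it reduces to
\[
  \frac32\,s_2^2\,\frac{\del^2}{\del s_0\,\del s_1}
  +\frac32\,s_2^3\,\frac{\del}{\del s_4}.
\]
For the quintic potential, then, $\del/\del t_1$ acts on
\eqref{eq:integral} by inserting
\begin{equation}\label{eq:quintic}
  \frac14\,s_2^2\,\tr X\,\tr X^3-\frac{\I}{96}\,s_2^3\,\tr X^9.
\end{equation}

\begin{remark}
In \cite[\S7.4]{FM} the first term of \eqref{eq:quintic} has the opposite
sign. The sign can be checked at order $s_2^2$, where our formula says that
$\frac1{800}\,\del K(p_5^2)/\del p_3=\frac14K(p_1p_3)$. For $\Lambda=1$ the
averages of $\tr X\tr X^3$ and $(\tr X^5)^2$ are $3N^2$ and
$180N^5+600N^3+165N$. By homogeneity, $K(p_1p_3)=3p_1^2$ and
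$K(p_5^2)=180p_1^5+600p_1^2p_3+165p_5$, so both sides equal $\frac34p_1^2$.
\end{remark}

\end{document}
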